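\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title{Gaussian Bayesian Networks on Cacti}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{pr}[thm]{Problem}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\An}{\mathrm{An}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}

\begin{document}

\begin{abstract}
By a theorem of Sullivant, conditional independence statements generate the
vanishing ideal of a Gaussian Bayesian network on a tree. We determine exactly
when they do so for directed acyclic graphs in which no cycle with at most two
sources shares an edge with another cycle. This class contains every acyclic
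orientation of every cactus, and the answer consists of three conditions at
each vertex. For the same class we determine when the ideal is generated by
trek separation minors. In both cases the minors contain a Gr\"obner basis with
squarefree initial ideal, and generators of arbitrarily large degree can be
needed.
\end{abstract}

\maketitle

\section{Introduction}

A Gaussian Bayesian network is a family of normal distributions in which each
variable is a noisy linear function of its parents in a directed acyclic graph
(DAG) $G$. The polynomial relations among the covariances form a prime ideal
$I_G$. The conditional independence statements of $G$ give minors of the
covariance matrix, and these generate a subideal $C_G$. The two ideals define
the same positive definite matrices, but they need not be equal.

Sullivant \cite[Thm 5.8]{S1} proved that $I_G=C_G$ when the underlying graph is
a tree. Equality holds for every DAG after saturating by principal minors
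\cite{BKMS,RP}, but the question of when it holds without saturation is recorded
as open in \cite{MS2}. The closest work is that of Misra and Sullivant, who
treated undirected block graphs \cite{MS1} and studied gluing operations on DAGs
with toric ideals \cite{MS2}. Outside the toric case, determinantal generators
are known for generalized Markov chains \cite{FRS} and for undirected cycles
\cite{CHM}. Trek separation \cite{STD} identifies all the minors in $I_G$,
although these do not always generate it; see \cite{DRW}.

Our goal is to extend the theorem on trees to a necessary and sufficient
condition for graphs with cycles. We do this for a class of DAGs that contains
all orientations of cacti and allows cycles with three or more sources to
overlap one another arbitrarily. The ideals that occur are in general not toric,
and there is no bound on the degrees of their generators. We do not obtain a
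characterization for all DAGs.

Section \ref{sec:main} states the result (Theorem \ref{thm:main}), and Section
\ref{sec:nec} proves that its conditions are necessary. For the converse we cut
the graph into stars, find Gr\"obner bases for the stars in Section
\ref{sec:stars}, and show in Sections \ref{sec:glue} and \ref{sec:proof} that
these bases survive reassembly. Three tools are borrowed: the circular term
orders of \cite{DST}, versions of which appear in \cite{CHM,MS1}; the toric
fiber product \cite{S2}; and geometric vertex decomposition \cite{KMY}. The main
new step is Lemma \ref{lem:port}, which glues two networks along an edge and a
common child at the same time. Section \ref{sec:cons} contains consequences,
including one for hidden variables.

\section{Cycles and Conditional Independence}\label{sec:main}

Let $G$ be a DAG and let $X_j=\sum_{i\to j}\lambda_{ij}X_i+\varepsilon_j$, where
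the $\varepsilon_j$ are independent Gaussian variables with arbitrary variances.
The ideal $I_G\subseteq\cc[\Sigma]$ consists of the polynomials that vanish on
all the resulting covariance matrices $\Sigma=(\sigma_{ij})$. A \emph{trek} is a
simple path without a collider. By the trek rule \cite[Prop 2.3]{S1},
$\sigma_{ij}$ is the sum, over the treks from $i$ to $j$, of the variance of the
top vertex times the product of the edge coefficients. Each $X_i$ can be
rescaled, so $I_G$ is homogeneous for the multigrading
$\deg\sigma_{ij}=e_i+e_j$. We write $\An(A)$ for the set of ancestors of $A$,
including $A$ itself, and call $A$ \emph{ancestral} if $\An(A)=A$.

For disjoint sets $A,B,C$, the matrix $\Sigma_{A\cup C,B\cup C}$ has rank at
most $\#C$ throughout the model if and only if $C$ $d$-separates $A$ from $B$
\cite{L,STD}. The ideal $C_G$ is generated by the $(\#C+1)$-minors of these
matrices. Let $D_G$ be the ideal generated by all the minors of $\Sigma$ that
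lie in $I_G$, that is, by the trek separation minors. Thus
$C_G\subseteq D_G\subseteq I_G$.

By a \emph{cycle} we mean a cycle of the underlying undirected graph. A vertex
$v$ on a cycle is a \emph{source} or a \emph{sink} of the cycle if its two cycle
edges both leave or both enter $v$. Otherwise the cycle \emph{flows through}
$v$. A cycle has as many sources as sinks.

\begin{defn}
A cycle is \emph{short} if it has at most two sources. A DAG is a
\emph{generalized cactus} if no short cycle shares an edge with another cycle.
\end{defn}

A short cycle can have any number of edges. If we delete the edges of a short
cycle from a generalized cactus, its vertices fall into distinct components.

\begin{thm}\label{thm:main}
Let $G$ be a generalized cactus, and consider the following conditions, each
imposed at every vertex $v$.
\begin{enumerate}
\item[(a)] At most two short cycles flow through $v$.
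\item[(b)] If a one-source cycle flows through $v$ and $v$ has more than one
parent, then $v$ is a parent of the sink of that cycle.
\item[(c)] If a one-source cycle flows through $v$, then $v$ has at most two
parents.
\item[(c$'$)] If two one-source cycles flow through $v$, then $v$ has at most
two parents.
\end{enumerate}
Then $I_G=C_G$ if and only if {\rm(a)}, {\rm(b)} and {\rm(c)} hold, and
$I_G=D_G$ if and only if {\rm(a)}, {\rm(b)} and {\rm(c$'$)} hold. In either case
$I_G$ has a Gr\"obner basis of minors with squarefree leading monomials.
\end{thm}

\begin{ex}
Three of the nine DAGs on five vertices with $I_G\ne C_G$ listed in
\cite[\S3]{S1} are cacti. The graphs $A_{139}$ and $A_{217}$ violate only (c),
so their ideals are generated by minors. The graph $A_{146}$, with edges
$1\to3$, $2\to3$, $2\to5$, $3\to4$ and $4\to5$, violates (b) at the vertex $3$,
so its ideal is not.
\end{ex}

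\section{Constraints Beyond Conditional Independence}\label{sec:nec}

In this section $G$ is a generalized cactus. Every monomial of a polynomial in
$D_G$ is divisible by a term of some minor in $I_G$, and the same holds for
$C_G$ and its generating minors. For each condition of the theorem we exhibit a
polynomial in $I_G$ that fails this test when the condition is violated. Note
that if $\Gamma$ is a short cycle containing $v$, then the only edges from $v$
to the component of $G\setminus v$ containing $\Gamma\setminus v$ are the two
edges of $\Gamma$.

\begin{prop}\label{prop:nec1}
If {\rm(a)}, {\rm(b)} or {\rm(c$'$)} fails, then $I_G\neq D_G$.
\end{prop}

\begin{proof}
Suppose that three short cycles $\Gamma_1,\Gamma_2,\Gamma_3$ flow through $v$.
Follow $\Gamma_i$ forward from $v$ to a sink $z_i$, and let $\beta_i$ be the
product of the coefficients on this path. Let $y_i$ be the other sink of
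$\Gamma_i$ if there is one, and the parent of $v$ on $\Gamma_i$ otherwise. Put
$\alpha_i=\sigma_{y_iv}\ne0$. Since $y_i$ is not a descendant of $v$, for
$i\ne j$ we have
\[
\sigma_{y_iy_j}=0,\qquad \sigma_{y_iz_j}=\alpha_i\beta_j,\qquad
\sigma_{y_iz_i}=\alpha_i\beta_i+\gamma_i,
\]
where $\gamma_i\neq0$ comes from the trek that avoids $v$. Hence
\[
\sigma_{y_1z_2}\sigma_{y_2z_3}\sigma_{y_3z_1}
-\sigma_{y_1z_3}\sigma_{y_2z_1}\sigma_{y_3z_2}\in I_G .
\]
Consider a minor with a term dividing the first monomial. Suppose first that
all its rows are $y$'s. If it has size one it is nonzero on the model. If it has
size two it equals $\pm\alpha_1\beta_3\gamma_2$, up to cyclic relabeling. If it
has size three it becomes $\pm\gamma_1\gamma_2\gamma_3$ when the coefficients of
the edges at $v$ are set to zero. A minor with $y$'s among both its rows and its
columns is block triangular on the model, and so it is a product of two of the
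preceding minors. Thus none of these minors lies in $I_G$.

Suppose that (b) fails for a cycle $\Gamma$ with sink $z$. Let $w\neq z$ be the
child of $v$ on $\Gamma$, and let $t$ be a parent of $v$ not on $\Gamma$. Let
$\kappa$ be the product of the coefficients on the path from $w$ to $z$, let
$\lambda=\lambda_{vw}$, and let $\gamma$ be the contribution of the trek from
$v$ to $z$ that avoids $w$. Then
\[
\sigma_{tz}=\kappa\sigma_{tw},\quad \sigma_{vw}=\lambda\sigma_{vv},\quad
\sigma_{vz}=\lambda\kappa\sigma_{vv}+\gamma,\quad
\sigma_{wz}=\kappa\sigma_{ww}+\lambda\gamma,
\]
and therefore
\[
\sigma_{tz}(\sigma_{vv}\sigma_{ww}-\sigma_{vw}^2)
-\sigma_{tw}(\sigma_{vv}\sigma_{wz}-\sigma_{vw}\sigma_{vz})\in I_G .
\]
A minor with a term dividing $\sigma_{tz}\sigma_{vv}\sigma_{ww}$ is principal or
expresses $t\ind z\mid S$ with $S\subseteq\{v,w\}$. For $S=\emptyset$ the
directed path from $t$ to $z$ is $d$-connecting. For $S\neq\emptyset$ the path
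that goes the other way around $\Gamma$, whose only collider is $v$, is
$d$-connecting.

Finally, suppose that one-source cycles with sinks $z_1,z_2$ flow through $v$,
and that $t$ is a parent of $v$ on neither cycle. With $\beta_i$ as before and
$\delta_i=\sigma_{vz_i}-\beta_i\sigma_{vv}$, the trek rule gives
$\sigma_{tz_i}=\beta_i\sigma_{tv}$ and
$\sigma_{z_1z_2}=\beta_1\beta_2\sigma_{vv}+\beta_1\delta_2+\beta_2\delta_1$. Thus
\[
\sigma_{vv}\sigma_{tz_1}\sigma_{tz_2}+\sigma_{tv}^2\sigma_{z_1z_2}
-\sigma_{tv}(\sigma_{tz_1}\sigma_{vz_2}+\sigma_{tz_2}\sigma_{vz_1})\in I_G .
\]
A minor with a term dividing the first monomial is principal or expresses
$t\ind z_i\mid S$ or $z_1\ind z_2\mid S\cup\{t\}$ with $S\subseteq\{v\}$. None of
these statements holds, since each of the three pairs is joined both by a trek
through $v$ and by a path whose only collider is $v$.
\end{proof}

\begin{prop}\label{prop:nec2}
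If {\rm(c)} fails, then $I_G\ne C_G$.
\end{prop}

\begin{proof}
Let $z$ be the sink of the cycle and let $t,t'$ be parents of $v$ not on it. The
trek rule gives $\sigma_{tv}\sigma_{t'z}-\sigma_{t'v}\sigma_{tz}\in I_G$, and
none of these four variables is in $I_G$. If this tetrad were in $C_G$, a single
vertex would $d$-separate the remaining elements of $\{t,t'\}$ from those of
$\{v,z\}$, or the remaining elements of $\{t,z\}$ from those of $\{v,t'\}$. Such
a vertex lies on every trek between the two sets, so it is $v$. But $t$ is
$d$-connected to both $z$ and $t'$ given $v$.
\end{proof}

\section{Networks with Terminals}\label{sec:stars}

To prove the converse we need to work with pieces of $G$. A piece has extra
vertices that stand for the edges that were cut, and optional edges that stand
for the missing parts of one-source cycles.

\begin{defn}
A \emph{network} is a DAG whose vertices are divided into \emph{ordinary
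vertices} and pairwise nonadjacent \emph{terminals}. A terminal is either an
\emph{input}, with no parent and one child, or an \emph{output}, with no child.
Some inputs are declared \emph{thick}, and some pairs of terminals are
\emph{marked}. Some marked pairs are \emph{ports}. A port is ordered as $(t,x)$,
where the \emph{head} $x$ is an output and the \emph{tail} $t$ lies in no other
marked pair. To \emph{close} the port is to add the edge $t\to x$. A
\emph{variant} of the network is a DAG obtained by closing some set of ports.
\end{defn}

The variables of a network are all the $\sigma_{ij}$ except the variances of the
terminals. In particular, a terminal is never both a row and a column of a
minor. The variety of a variant is the Zariski closure of its model in these
coordinates. It is invariant under rescaling any vertex.

\begin{defn}
A \emph{separation} of the $k\times k$ minor $|\Sigma_{A,B}|$ in a variant is a
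red and blue coloring of an ancestral set containing $A\cup B$ with the
following properties. The terminals in $A$ are red and those in $B$ are blue.
The \emph{cut set} $C$, which consists of the blue vertices of $A$, the red
vertices of $B$, and the vertices having a child of the other color, has fewer
than $k$ elements and contains no thick input.
\end{defn}

Let $U$ and $W$ be the red and blue classes. A vertex of $U\setminus C$ and a
vertex of $W\setminus C$ are not adjacent and have no common colored child. By
the moralization criterion \cite[Prop 3.25]{L}, $C$ $d$-separates these two sets,
so
\begin{equation}\label{eq:rank}
\operatorname{rank}\Sigma_{U\cup C,\,W\cup C}<k .
\end{equation}
Thus a separated minor vanishes on the variant. For a DAG $G$ without terminals
it lies in $C_G$. A separation can always be restricted to $\An(A\cup B)$, and a
variable that vanishes on a variant is a separated minor.

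\begin{defn}
A network is \emph{good} if there is one term order for which the ideal of every
variant has a Gr\"obner basis of separated minors with squarefree leading
monomials, such that
\begin{itemize}
\item[$(*)$] whenever the variable of a marked pair is an entry of one of these
minors, it divides the leading monomial.
\end{itemize}
\end{defn}

We always discard redundant elements, so that these bases are minimal. A
disjoint union of good networks is good: take the two bases together with the
variables that join the two networks.

Let $G$ be a DAG with a family of edge-disjoint short cycles for which (a), (b)
and (c) hold. In the following construction, ``cycle'' means a member of this
family. The \emph{star} of $v$ has $v$ as its only ordinary vertex, and it has
these terminals:
\begin{itemize}
\item an output, which is a child of $v$, for each edge leaving $v$;
\item an input for each edge entering $v$ on a cycle that flows through $v$;
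\item a thick input for each cycle having $v$ as a sink;
\item a single input for all the remaining edges entering $v$, if there are any,
which is thick if there is more than one.
\end{itemize}
For each cycle containing $v$ other than as a sink, let $t,t'$ be the terminals
of its two edges at $v$. If the cycle has two sources, mark $\{t,t'\}$. If it
has one source and $t'$ stands for an edge into its sink, make $(t,t')$ a port.
If it has one source and neither edge enters its sink, add an isolated output
$y$ and the two ports $(t,y)$ and $(t',y)$.

\begin{lemma}\label{lem:star}
The star of $v$ is good.
\end{lemma}

\begin{proof}
Place the vertices of the star on a circle so that the inputs are consecutive
and each marked pair is adjacent. This is possible by (a), since a cycle flowing
through $v$ can be placed at either end of the arc of inputs. If two ports
$(t_1,x_1)$ and $(t_2,x_2)$ have inputs as tails, then by (c) there are no other
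inputs and by (b) the $x_i$ are children of $v$. In that case put
$x_1,t_1,t_2,x_2$ very close to one point and all the other vertices very close
to the opposite point. View the variables as chords, with $\sigma_{vv}$ a chord
of length zero. Give each variable minus its length as weight, except that
chords between two inputs get a very negative weight. Order monomials by degree,
then by weight, and then by any term order.

Fix a variant. The variables that involve an isolated vertex or join two inputs
vanish. We put them in the basis and ignore them, and the isolated vertices,
from now on. Let $P$ be the arc consisting of the inputs and the heads of the
closed ports whose tails are inputs. Call a variable \emph{exceptional} if its
indices both lie in $P$ or form a closed port, and \emph{regular} otherwise. The
indices of a regular variable include $v$ or are $d$-separated by $v$, so
\begin{equation}\label{eq:u}
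\sigma_{ij}=u_iu_j,\qquad\text{where } u_i=\sigma_{iv}/\sqrt{\sigma_{vv}} .
\end{equation}
Exceptional variables other than those of closed ports occur only when there
are exactly two inputs $t_1,t_2$. They are $\sigma_{x_1t_2}$ if $(t_1,x_1)$ is a
closed port, $\sigma_{x_2t_1}$ if $(t_2,x_2)$ is one, and $\sigma_{x_1x_2}$ if
both are.

The $u_i$ and the exceptional variables other than $\sigma_{x_1x_2}$ are
algebraically independent. Indeed, all the variances, the covariances
$\sigma_{tv}$ of the inputs, and the coefficients of the edges into outputs are
free parameters. We can prescribe
$\sigma_{x_1t_2}=\lambda_{vx_1}\sigma_{t_2v}$ by choosing $\lambda_{vx_1}$, and
likewise $\sigma_{x_2t_1}$. We then prescribe $u_x$ for each output $x$, using
the coefficient of a port edge into $x$ if there is one and $\lambda_{vx}$
otherwise. Finally we prescribe the variable of each closed port by choosing the
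variance of its tail.

For each pair of disjoint regular chords $ab$ and $cd$, with $a,b,c,d$ in
circular order, put the tetrad
\[
|\Sigma_{ad,\,bc}|=\underline{\sigma_{ab}\sigma_{cd}}-\sigma_{ac}\sigma_{bd}
\]
in the basis. The underlined term leads by the triangle inequality. An arc
containing $a,c$ or $b,d$ also contains $a,b$ or $c,d$, so all four entries are
regular. Marked pairs are adjacent, which gives $(*)$. To obtain a separation,
give the tail of a closed port the color of its head whenever the head is a row
or a column, and give $v$ and all the inputs one common color. These
requirements are consistent because no entry is exceptional, and the cut set is
$\{v\}$.

If both $(t_1,x_1)$ and $(t_2,x_2)$ are closed, then for every regular
$\sigma_{cd}$ with $c,d\notin P$ we also include the cubic
\begin{equation}\label{eq:cubic}
|\Sigma_{c\,x_1t_1,\;d\,x_2t_2}| .
\end{equation}
Its leading monomial is $\sigma_{cd}\sigma_{x_1t_2}\sigma_{x_2t_1}$, because each
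other term contains $\sigma_{t_1t_2}$ or two long chords. So $(*)$ holds. Color
$v$ red and treat the tails of ports as before. This is a separation with cut
set $\{v,t_2\}$.

It remains to show that the monomials divisible by none of these leading
monomials are linearly independent on the model. The regular chords of such a
monomial meet pairwise. If their endpoints are $i_1\le\dots\le i_{2e}$ in order
along the circle, they must be the chords $i_ki_{k+e}$ (compare \cite{DST}).
Hence the substitution \eqref{eq:u} is injective on these monomials. This
finishes the proof unless both $(t_1,x_1)$ and $(t_2,x_2)$ are closed.

In that case \eqref{eq:cubic} becomes $-u_cu_dg$, where
\[
g=\sigma_{x_1t_2}\sigma_{x_2t_1}+u_{t_1}u_{t_2}\sigma_{x_1x_2}
-u_{t_1}u_{x_2}\sigma_{x_1t_2}-u_{t_2}u_{x_1}\sigma_{x_2t_1}.
\]
The polynomial $g$ is irreducible, so it generates the relations among the $u_i$
and the exceptional variables. A linear relation among our monomials therefore
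has the form $gF$ with $F\neq0$. We may take it to be homogeneous of some degree
$e$ in the $u_i$ with $i\notin P$. Each of its monomials has degree at most $e$
in the $u_i$ with $i\in P$, with equality unless it contains a regular chord
with both ends outside $P$. The highest and lowest such degrees in $gF$ differ
by at least two, and the part of lowest degree is divisible by
$\sigma_{x_1t_2}\sigma_{x_2t_1}$. So each monomial of that part is divisible by
the leading monomial of a cubic \eqref{eq:cubic}, a contradiction.
\end{proof}

\section{Gluing Networks}\label{sec:glue}

Throughout this section $N$ and $N'$ are disjoint good networks. Marked pairs,
ports and thick inputs that are not used in a gluing are inherited. In each
proof we fix a variant, and the term order we construct does not depend on this
choice. We write $V,V'$ for the varieties and $\cg,\cg'$ for the bases of the
corresponding variants of $N,N'$.

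We begin with two tools. Let $s$ be the variable of a marked pair of $N$. Let
$V_0$ be the closure of the projection of $V$ that forgets $s$, and let
$V_\infty$ be the set of limits of projections of sequences in $V$ along which
$s\to\infty$. Let $\cg_0$ consist of the minors in $\cg$ that do not have $s$ as
an entry. The other minors have the form $sq+r$, with $q$ and $r$ free of $s$.
Let $\cg_\infty$ consist of $\cg_0$ and these \emph{cofactors} $q$. The
following is a case of \cite[Thm 2.1]{KMY}.

\begin{lemma}\label{lem:gvd}
The sets $\cg_0$ and $\cg_\infty$ are Gr\"obner bases of the vanishing ideals of
$V_0$ and $V_\infty$.
\end{lemma}

\begin{proof}
By $(*)$ the leading monomials of $\cg$ do not change if we compare the degree
in $s$ first. As $I(V)$ is homogeneous, $\cg$ is a Gr\"obner basis for this
elimination order too. This proves the claim for $V_0$. It also shows that
$\cg_\infty$ is a Gr\"obner basis of the ideal of leading coefficients, with
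respect to $s$, of elements of $I(V)$. That ideal is radical, because its
initial ideal is squarefree. Its zero set is the fiber at $s=\infty$ of the
closure of $V$ when $s$ ranges over $\mathbb P^1$. This fiber is $V_\infty$,
since the Zariski and Euclidean closures agree.
\end{proof}

The second tool is the term order of a toric fiber product \cite{S2}. Let
$t,t'$ be terminals of $N,N'$, and let $J,J'$ be sets of other vertices. Consider
a polynomial ring in \emph{cross variables} $\sigma_{jj'}$, for $j\in J$ and
$j'\in J'$, and \emph{inner variables}, which are variables of $N$ or $N'$ not
involving $t$ or $t'$. Let $\pi$ fix the inner variables and send $\sigma_{jj'}$
to $\sigma_{jt}\sigma_{t'j'}$. Order monomials first by degree and next by
declaring those with fewer cross variables larger. Then compare their images
under $\pi$ in the product of the two given orders. Break ties by an order that
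selects the diagonal term of every $2\times2$ minor of $\Sigma_{J,J'}$.

Call a monomial \emph{sorted} if none of these diagonal terms divides it. Each
fiber of $\pi$ contains exactly one sorted monomial, and this is its smallest
element. Let $f$ be homogeneous both in the cross and in the inner variables,
with $\ini(f)$ sorted. Then $\ini(\pi f)=\pi(\ini f)$. Write this monomial as
$mm'$, with $m$ and $m'$ in the variables of $N$ and $N'$. For closed sets
$Y,Y'$ we conclude:
\begin{equation}\label{eq:sort}
\pi f \text{ vanishes on } Y\times Y'\quad\Longrightarrow\quad
m\in\ini\, I(Y)\ \text{ or }\ m'\in\ini\, I(Y').
\end{equation}
A \emph{lift} of a minor of $N$ is obtained by replacing the index $t$, if it
occurs, by an element of $J'$. Lifts of minors of $N'$ are defined in the same
way. Lifting commutes with taking leading monomials. If the leading monomial of
a minor divides $m$ or $m'$, then that of one of its lifts divides $\ini(f)$.

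\begin{lemma}[Gluing along an edge]\label{lem:edge}
Let $t$ be an output of $N$ and let $t'$ be an input of $N'$ with child $w$,
neither lying in a port. Assume that either $t$ has exactly one parent, or $t'$
is thick and no one-source cycle flows through $w$ in any variant. Assume also
that either $t$ and $t'$ lie in no marked pair, or they lie in exactly one each,
say $\{a,t\}$ and $\{t',b\}$. Delete $t$ and $t'$, join the parents of $t$ to
$w$, and in the marked case mark $\{a,b\}$. The resulting network is good.
\end{lemma}

\begin{proof}
Let $J=N\setminus t$ and $J'=N'\setminus t'$. In the new network $\sigma_{jj'}$
is $\sigma_{jt}$ times the sum of the weights of the directed paths from $w$ to
$j'$. In $N'$ the covariance $\sigma_{t'j'}$ is this sum times a free parameter.
The covariances within $J'$ are preserved by adjusting the error variance of
$w$. So the new ideal is $\pi^{-1}I(V\times V')$. By \eqref{eq:sort}, the lifts
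of $\cg$ and $\cg'$ and the $2\times2$ minors of $\Sigma_{J,J'}$ form a
Gr\"obner basis. Property $(*)$ holds if $a$ and $b$ are listed first in $J$ and
$J'$.

To separate a lift from $\cg$, give all of $J'$ the color of $t$ if $t$ is
colored. To separate a lift from $\cg'$, give all of $J$ the color of $t'$ if
$t'$ is colored. The only change in the cut set occurs when it contains $t'$.
Then $t'$ is not thick, and it is replaced by the unique parent of $t$.

Now consider a minor of $\Sigma_{J,J'}$. If $t$ has one parent, color $J$ red
and $J'$ blue. Otherwise we may assume that each column is $w$ or a descendant
of $w$, since a zero column makes the minor redundant. Color $J\cup\An(w)$ red
and the other ancestors of the columns blue. An edge from a red vertex other
than $w$ to a blue vertex would give two directed paths from that vertex to a
column, one through $w$ and one avoiding $w$. These contain a one-source cycle
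flowing through $w$. So the cut set is $\{w\}$.
\end{proof}

\begin{lemma}[Gluing along two outputs]\label{lem:par}
Let $\{w,z\}$ and $\{w',z'\}$ be marked pairs of outputs of $N$ and $N'$ that
are not ports and meet no other marked pair. Identify $w$ with $w'$ and $z$ with
$z'$. The resulting network is good.
\end{lemma}

\begin{proof}
Let $s,s'$ be the variables of the two pairs. In the new network
$\sigma_{wz}=s+s'$. The cross variables, which join $N\setminus\{w,z\}$ to
$N'\setminus\{w',z'\}$, vanish, and all other variables are unchanged. Order
monomials by degree, then by the exponent of $\sigma_{wz}$, then by fewer cross
variables, and then by the product order.

Our basis contains the cross variables, $\cg_0$ and $\cg_0'$. If both $w$ and
$z$ occur in a minor of $\cg_0$, they occur on the same side. So we can extend
its separation by giving $N'\setminus\{w',z'\}$ the color of whichever of $w,z$
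occur, and likewise for $\cg'_0$. Next take minors $|\Sigma_{A,B}|=sq+r$ in
$\cg$ and $|\Sigma_{A',B'}|=s'q'+r'$ in $\cg'$, of sizes $k$ and $k'$, transposed
so that $w$ and $w'$ are rows. For each such pair we include
$|\Sigma_{A\cup A',B\cup B'}|$. It has size $k+k'-1$, and the union of the two
separations has at most $k+k'-2$ cut vertices. Its leading monomial is
$\sigma_{wz}\,\ini(q)\,\ini(q')$, and $(*)$ is inherited.

Let $f\ne0$ lie in the new ideal and involve no cross variable. Write
$\ini(f)=\sigma_{wz}^emm'$, and let $f_0$ be the coefficient of $\sigma_{wz}^e$
in $f$, which we take to be homogeneous. Suppose that no leading monomial of
$\cg_0$ or $\cg'_0$ divides $mm'$. If $e=0$, then $f$ vanishes on
$V_0\times V'_0$, contradicting Lemma \ref{lem:gvd}. If $e>0$, letting $s$ or
$s'$ tend to infinity shows that $f_0$ vanishes on $V_\infty\times V'_0$ and on
$V_0\times V'_\infty$. By Lemma \ref{lem:gvd}, some $\ini(q)$ divides $m$ and
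some $\ini(q')$ divides $m'$. So we have a Gr\"obner basis.
\end{proof}

Call a port $(t,x)$ \emph{accessible} if the following holds in every variant in
which it is open: either $x$ is isolated, or there is a directed path, possibly
of length zero, from $\An(x)$ to $t$ on which every vertex after the first has
only one parent.

\begin{lemma}[Gluing along ports]\label{lem:port}
Let $(t,x)$ and $(t',x')$ be accessible ports of $N$ and $N'$. Suppose that one
of $t,t'$ is an input that is not thick and the other is an output with one
parent. Replace $t$ and $t'$ by an edge from the parent of the output to the
child of the input, and identify $x$ and $x'$ to one output $z$. The resulting
network is good.
\end{lemma}

\begin{proof}
Let $J=N\setminus\{t,x\}$, $J'=N'\setminus\{t',x'\}$, $s=\sigma_{tx}$ and
$s'=\sigma_{t'x'}$. Here $V,V',\cg,\cg'$ refer to the variants with the two
ports open, and a superscript $+$ indicates that the port is closed. Gluing
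along the edge and then adding $X_x$ to $X_{x'}$ shows that the new variety is
the closure of the image of $V\times V'$ under
\begin{equation}\label{eq:glue}
\sigma_{jj'}=\sigma_{jt}\sigma_{t'j'},\qquad
\sigma_{jz}=\sigma_{jx}+s'\sigma_{jt},\qquad
\sigma_{j'z}=\sigma_{j'x'}+s\,\sigma_{t'j'} .
\end{equation}
Also, $V^+_0$ is the closure of the set of points obtained from $V_0$ by the
substitutions $\sigma_{jx}\mapsto\sigma_{jx}+\mu\sigma_{jt}$ with $\mu\ne0$. We
regard $\sigma_{jz}$ and $\sigma_{j'z}$ as the inner variables $\sigma_{jx}$ and
$\sigma_{j'x'}$, and we use the order of the toric fiber product.

Call $h=|\Sigma_{A,B}|\in\cg_0$ \emph{unstable} if it does not vanish on
$V_0^+$. An unstable minor involves $x$, say $x\in B$. Then $t\notin A$ because
$s$ is not an entry, and $t\notin B$ because column operations do not change a
determinant. We claim that $h$ has a separation in which $t$ is red. If $x$ is
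isolated, then $h$ is a variable by minimality, and we color everything but $x$
red. Otherwise, accessibility lets us extend the given separation along a path
to $t$ without changing the cut set. If $t$ were blue, then \eqref{eq:rank} would
give $\operatorname{rank}\Sigma_{A,B\cup t}<\#A$ on $V$, and $h$ would vanish on
$V_0^+$. This proves the claim, and it follows that
\begin{equation}\label{eq:row}
\operatorname{rank}\Sigma_{A\cup t,\,B}<\#B\quad\text{on }V.
\end{equation}
The same statements hold for $N'$. Our basis consists of three families.

(1) The $2\times2$ minors of $\Sigma_{J,J'}$. They are separated by coloring $J$
red and $J'$ blue.

(2) The lifts of $\cg_0^+$ and $\cg_0'^{+}$. Take a minor in $\cg_0^+$, and
restrict its separation to the ancestors of its rows and columns. If $x$ is
colored, we may assume that $t$ has the same color. For otherwise $t$ is a cut
vertex that is neither a row nor a column, and recoloring it does not increase
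the size of the cut set. Now give all of $J'$ the color of $t$, if $t$ is
colored. If $t$ is still a cut vertex, then it is the input, and the tail of the
new edge takes its place. So the lifts are separated.

(3) The minors $|\Sigma_{A\cup A'\setminus t',\,B\cup B'}|$, where
$h=|\Sigma_{A,B}|\in\cg_0$ is unstable with $x\in B$, and
$|\Sigma_{A',B'}|=s'q'+r'\in\cg'$ has $t'\in A'$ and $x'\in B'$. We also include
the minors obtained by exchanging the roles of $N$ and $N'$. If the two minors
have sizes $k$ and $k'$, the new one has size $k+k'-1$. Since $t,t'$ are both
red and $x,x'$ are both blue, the two separations fit together. If the ends of
the new edge have different colors, then its tail or the input it replaces was
already a cut vertex. So there are at most $k+k'-2$ cut vertices. The terms
without cross variables add up to $\pm hq'$, so the leading monomial is
$\ini(h)\,\ini(q')$.

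All the leading monomials are squarefree. A marked entry of one of these minors
is an entry of a minor from which it was built, so $(*)$ holds.

Suppose that $f\ne0$ is a homogeneous element of the new ideal such that none of
these leading monomials divides $\ini(f)$. Let $f_0$ be the part of $f$ of lowest
degree $e$ in the cross variables. Then $\ini(f_0)=\ini(f)$ is sorted, with
image $mm'$, and by (2) and Lemma \ref{lem:gvd},
\begin{equation}\label{eq:std}
m\notin\ini\,I(V_0^+),\qquad m'\notin\ini\,I(V_0'^{+}).
\end{equation}
In particular, any minor of $\cg_0$ or $\cg_0'$ whose leading monomial divides
$mm'$ is unstable.

Rescale the vertex $t$ by $\theta$ in \eqref{eq:glue}, substitute into $f$, and
divide by $\theta^e$. Letting $\theta\to0$ shows that $\pi f_0$ vanishes on
$V_0\times V_0'$. By \eqref{eq:sort} and symmetry, we may assume that $\ini(h)$
divides $m$ for some unstable $h\in\cg_0$. By (3), no cofactor $q'$ of $\cg'$
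has a leading monomial dividing $m'$.

Next fix a point of $V$ and a number $\mu\ne0$. Take a sequence in $V'$ with
$s'\to\infty$ whose projections converge, and put $\theta=\mu/s'$. The same
computation now shows that $\pi f_0$ vanishes on $V_0^+\times V'_\infty$. By
\eqref{eq:sort} and \eqref{eq:std}, $m'\in\ini\,I(V'_\infty)$. So $\ini(h')$
divides $m'$ for some $h'\in\cg'_0$, which is unstable.

Write $\ini(h')=\sigma_{jx'}\,n$, and replace the row $j$ of $h'$ by $t'$. By
\eqref{eq:row}, the resulting minor vanishes on $V'$. Its coefficient of $s'$
therefore vanishes on $V'_\infty$, and this coefficient has leading monomial
$n$. Hence $n$ is divisible by the leading monomial of an element of
$\cg'_\infty$. Since $n$ divides $m'$, this element is not a cofactor, so it is
an unstable minor of $\cg_0'$. But every term of an unstable minor involves
$x'$, and $n$ does not. This contradiction completes the proof.
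\end{proof}

The last operation takes place within a single network.

\begin{lemma}[Merging outputs]\label{lem:merge}
Let $\ell_1,\dots,\ell_r$ be outputs of $N$ lying in no marked pair. Suppose
that, even with all ports closed, no vertex is joined by treks to two of them.
Suppose also that whenever a basis minor $|\Sigma_{A,B}|$ of size at least two,
or its transpose, has $\ell_i\in B$, then $\ell_i$ is joined by a trek to every
element of $A$ and the cut set lies in $\An(A\cup\ell_i)$. Then identifying the
$\ell_i$ to one output $\ell$ gives a good network. The basis minors of size at
least two and their cut sets are unchanged, apart from this renaming.
\end{lemma}

\begin{proof}
For each $j$ choose $i(j)$ so that $\sigma_{j\ell_i}$ vanishes on every variant
for all $i\ne i(j)$. The new variety is obtained by renaming
$\sigma_{j\ell_{i(j)}}$ as $\sigma_{j\ell}$ and dropping the other variables
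that involve the $\ell_i$, all of which vanish. By hypothesis, no dropped
variable is an entry of a basis minor of size at least two. So the basis
restricts to a Gr\"obner basis of minors satisfying $(*)$.

Suppose that $\ell_i\in B$, and restrict the separation to $\An(A\cup B)$. A
colored vertex outside $\An(A\cup\ell_i)$ has a directed path to $B$ that avoids
this set. The path avoids the cut set, so the vertex is blue. The ancestors of
the other $\ell_k$ all lie outside $\An(A\cup\ell_i)$. We can therefore color
them blue without changing the cut set.
\end{proof}

\section{Fully Observed Cacti}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The conditions are necessary by Propositions \ref{prop:nec1} and
\ref{prop:nec2}. Conversely, assume (a), (b) and (c$'$).

We first arrange for (c) to hold. If it fails at $v$, then exactly one
one-source cycle $\Gamma$ flows through $v$. Add a vertex $h_v$ and an edge
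$h_v\to v$, and redirect into $h_v$ every edge that entered $v$ except the edge
of $\Gamma$. Call the resulting DAG $\widehat G$. The short cycles of $G$ give a
family of edge-disjoint cycles of $\widehat G$ satisfying (a), (b) and (c). The
vertex $h_v$ has only one child, and the edge of $\Gamma$ into $v$ lies on no
other cycle of $G$. Hence contracting the new edges carries treks to treks and
one-source cycles to one-source cycles.

By Lemma \ref{lem:star}, the stars of $\widehat G$ for this family are good. We
assemble $\widehat G$ from them. In a variant of any intermediate network, a
one-source cycle is either a one-source cycle of $\widehat G$ or part of one
completed through terminals. By (c), such a cycle never flows through a vertex
with a thick input, as Lemma \ref{lem:edge} requires. To begin, glue the star of
each $h_v$ to the star of $v$ by that lemma. We then have one good network for
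each vertex of $G$.

\emph{Edges on no short cycle.} Let $H$ be the subgraph of $G$ formed by these
edges. Take the vertices $w$ of $G$ in topological order, skipping those that no
edge of $H$ enters. Let $\ell_1,\dots,\ell_r$ be the outputs that stand for the
edges of $H$ into $w$. Form the disjoint union of the networks containing them,
merge the $\ell_i$, and glue the merged output to the corresponding input in the
network of $w$ by Lemma \ref{lem:edge}.

We check the hypotheses of Lemma \ref{lem:merge}. A vertex joined by treks to
two of the $\ell_i$ would give two treks in $H$ from one vertex to $w$ that end
in different edges. Following one of them back from $w$ until it meets the other
gives a cycle in $H$ with at most two sinks, which is impossible. For the second
hypothesis, consider first a tetrad in a minimal basis. None of its entries
vanishes, and its single cut vertex lies on every trek from a row to a column.
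So the hypothesis holds for tetrads. At this stage every larger basis minor is a
cubic \eqref{eq:cubic} in which $c$ and $d$ may have been replaced by lifting or
merging. By minimality, no entry in their row and column vanishes. The cut set
is still $\{v,t_2\}\subseteq\An(x_1)\cap\An(x_2)$, so the hypothesis holds here
too.

We now add the short cycles one at a time. Since $G$ is a generalized cactus,
the vertices of the next cycle always lie in distinct networks.

\emph{Cycles with two sources.} Deleting the two sinks leaves two paths. Glue
along the edges of each path by Lemma \ref{lem:edge}. This gives two networks,
each with a marked pair of outputs that stand for edges into the sinks. Join the
two networks by Lemma \ref{lem:par}. Then attach the two outputs to the thick
inputs of the sinks by Lemma \ref{lem:edge}.

\emph{Cycles with one source.} Deleting the sink leaves a path
$v_1,\dots,v_k$. For $i=2,\dots,k$, use Lemma \ref{lem:port} to glue the network
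of $v_i$ to the network containing $v_1,\dots,v_{i-1}$, along the ports whose
tails stand for the edge between $v_{i-1}$ and $v_i$. Then attach the resulting
output to the thick input of the sink by Lemma \ref{lem:edge}.

We must check that these ports are accessible. By (b), each of
$v_2,\dots,v_{k-1}$ other than the source of the cycle has only one parent. At
$v_1$ and $v_k$ the head of the port is a child and the tail is a neighbor, so
the port is accessible. At any other $v_i$, if one port is open, then its head
is isolated or is a child of the tail of the other port. In the second case
either $v_i$ or its only parent is an ancestor of the head, which suffices.
Finally, consider the port of the network containing $v_1,\dots,v_i$, where
$i<k$. Its head is a child of $v_1$. If its tail is an input, then the tail is an
ancestor of the head. Otherwise the source of the cycle is among
$v_1,\dots,v_i$ and is an ancestor of the head, and we use the path from the
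source to the tail.

At the end no terminals remain, and the disjoint union of the networks is
$\widehat G$. So $I_{\widehat G}$ has a Gr\"obner basis of separated minors with
squarefree leading monomials. If (c) holds, then $\widehat G=G$, and these minors
lie in $C_G$. In general, marginalizing the vertices $h_v$ gives the model of
$G$, so $I_G$ is obtained from $I_{\widehat G}$ by eliminating the variables
that involve them. A minor avoids the vertices $h_v$ whenever its leading
monomial does. Hence the basis minors that avoid them form a Gr\"obner basis of
$I_G$.
\end{proof}

For a tree the construction produces only variables and tetrads, so it gives the
squarefree quadratic initial ideal predicted in \cite[Conj 5.9]{S1}.

\section{Hidden Variables and Other Consequences}\label{sec:cons}

The last step of the proof applies to any set of hidden vertices, whether or not
it is upstream in the sense of \cite[\S6]{S1}.

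\begin{cor}
Let $G$ be a generalized cactus satisfying {\rm(a)}, {\rm(b)} and {\rm(c$'$)},
and let $O$ be any set of vertices. The trek separation minors of $\Sigma_{O,O}$
form a Gr\"obner basis, with squarefree initial ideal, of the vanishing ideal of
the model in which only $O$ is observed.
\end{cor}

In contrast to the case of trees, large minors cannot be avoided.

\begin{ex}
Let $G$ have an edge from $b_i$ to each of $y_i,z_i,y_{i+1},z_{i+1}$, for
$0\le i\le k$. This is a cactus in which no cycle flows through any vertex, so
$I_G=C_G$. The $k+1$ vertices $b_i$ $d$-separate the $y$'s from the $z$'s, so
the minor $\det(\sigma_{y_iz_j})$ of size $k+2$ lies in $I_G$. A smaller minor
with a term dividing $\prod_i\sigma_{y_iz_i}$ omits some pair $y_e,z_e$. Keep
only the edges from $b_i$ to $y_i,z_i$ for $i<e$ and from $b_{i-1}$ to $y_i,z_i$
for $i>e$, and set the other coefficients to zero. The smaller minor becomes a
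nonzero monomial, so it is not in $I_G$. Hence $I_G$ has a minimal generator of
degree $k+2$. \qed
\end{ex}

The hypothesis of the theorem on trees concerns only the underlying graph, and
it passes to subgraphs. We can now find the weakest hypothesis of this kind,
among all graphs.

\begin{cor}
Let $H$ be a connected undirected graph. Then $I_G=C_G$ for every DAG $G$ whose
underlying graph is a subgraph of $H$ if and only if $H$ has at most four
vertices, or $H$ is a cycle, or every cycle of $H$ is a triangle whose vertices
have degree at most three.
\end{cor}

\begin{proof}
The first case is the computation \cite[Prop 3.1]{S1}. In the other two cases
every such $G$ is a cactus satisfying (a), (b) and (c).

Conversely, let $H$ have at least five vertices and not be a cycle. If $H$ has a
cycle of length at least four, then it has one that misses a vertex, because a
spanning cycle would have a chord. So $H$ contains such a cycle with a pendant
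edge, and this subgraph can be oriented to violate (b). If a triangle has a
vertex of degree at least four, then $H$ contains a triangle with two pendant
edges at one vertex, and this subgraph can be oriented to violate (c).
\end{proof}

Our gluing lemmas require the vertices of a short cycle to lie in distinct
networks, and this is the obstacle to treating all DAGs by the same method.

\begin{pr}
Extend Theorem \ref{thm:main} to DAGs in which a short cycle may share edges
with other cycles, for instance to those whose underlying graph is outerplanar.
\end{pr}

\end{document}
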